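\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newcommand{\bm}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Non-convergence in the bounded influence model]{Non-convergence in heterogeneous Hegselmann-Krause dynamics: \\ A short proof for the bounded influence model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hegselmann-Krause model, heterogeneous influence bounds, periodic orbits}
\subjclass[2020]{39A60, 93A14, 91D10, 91D30}

\begin{abstract}
Hegarty, Ognissanti and Wedin recently proved that scalar opinions need not converge in the synchronized bounded influence (SBI) model, by following a configuration of $53$ agents numerically around a cycle of length $55$. We give a proof in which no orbit has to be computed. In a configuration of $40$ agents, the number of members of one cluster who influence another cluster obeys the recurrence $k(t+1)=1+\sgn(k(t)-k(t-1))$, and hence cycles with period $6$. The opinions approach a periodic orbit, and still do so after any small perturbation of the opinions and radii. The same argument produces every period $T\geq 5$. We also shorten the analysis of the original $53$-agent configuration.
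\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{sect:intro}

Consider $n$ agents, where agent $i$ has a fixed radius $r_i>0$ and holds an opinion $x_i(t)\in\mathbb{R}$ at each time $t=0,1,2,\dots$. In Hegselmann-Krause dynamics, the opinion vector $\bm{x}(t)$ evolves by the rule
\begin{equation}\label{eq:dyn}
x_i(t+1)=\frac{1}{|\mathcal{N}_i(t)|}\sum_{j\in\mathcal{N}_i(t)}x_j(t).
\end{equation}
This paper concerns the synchronized bounded influence (SBI) model, whose \emph{neighborhoods} are
\begin{equation}\label{eq:nbd}
\mathcal{N}_i(t)=\{j: |x_j(t)-x_i(t)|\leq r_j\}.
\end{equation}
If $j\in\mathcal{N}_i(t)$, then $i$ is said to \emph{hear} $j$. Writing $r_i$ for $r_j$ in (\ref{eq:nbd}) gives the synchronized bounded confidence (SBC) model \cite{L}. With equal radii, both reduce to the model of \cite{HK}.

Mirtabatabaei and Bullo \cite[Conjecture 2.1]{MB} conjectured that all trajectories of both models converge. After Hegarty, Ognissanti and Wedin \cite{HOW1} had refuted several related statements, Etesami and Touri disproved the conjecture for SBC, first with an orbit of period $10$ \cite{ET1} and later with one of period $3$ \cite{ET2}. The SBI case was settled by Hegarty, Ognissanti and Wedin \cite{HOW2}. They found a configuration of $53$ agents which approaches an orbit of period $55$, and noted that this behaviour survives small perturbations. Their proof goes through four regimes in turn, tabulates part of the trajectory to four decimal places for two values of a parameter, and then estimates a return map. We know of no other proof for scalar opinions. Proskurnikov and Zabarianska \cite{PZ} have a very simple SBI cycle of five agents in $\mathbb{R}^3$ with the maximum norm, but they show that its mechanism is unavailable in dimensions one and two.

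Here we reach the same conclusions as \cite{HOW2} with a configuration designed so that its trajectory need not be computed. A \emph{cluster} is the set of all agents holding a given opinion, and its size is called its \emph{weight}. In the SBI model the members of a cluster have the same neighborhood, so clusters never split. We take a heavy cluster $C$ which hears its own mirror image. The two cancel in (\ref{eq:dyn}), so the next position of $C$ is determined, up to a small error, by the number $k$ of agents it hears in a light cluster $V$. The light cluster follows $C$ at a distance, with a delay of one step. The gap between them therefore records the latest change in $k$, and this gap decides the next value of $k$. With suitable radii one gets
\begin{equation}\label{eq:rec}
k(t+1)=1+\sgn\bigl(k(t)-k(t-1)\bigr),
\end{equation}
where $\sgn(0)=0$. This recurrence has the periodic solution $1,2,2,1,0,0,1,2,\dots$.

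Several ingredients come from earlier work. Weighted clusters, and the pairing of a heavy cluster with a light one which it hears only part of the time, are ideas of \cite{HOW2}. Mirror symmetry and the cancellation of opposite opinions are used for SBC in \cite{ET1,ET2}. What we add is the reduction of the dynamics to an integer recurrence.

Section \ref{sect:example} contains the new configuration and the complete proof, followed by an extension to all periods $T\geq5$. In Section \ref{sect:55}, which Section \ref{sect:example} does not use, we reprove Theorem 2.1 of \cite{HOW2} for the particular configuration for which it was stated. Section \ref{sect:future} lists some questions, and Section \ref{sect:AI} is a statement on the use of AI.

Throughout, \emph{period} means least period. A trajectory $\bm{x}(t)$ \emph{converges to a periodic orbit of period $T$} if $\|\bm{x}(t)-\bm{x}^*(t)\|_\infty\to0$ for some SBI trajectory $\bm{x}^*(t)$ of period $T$ with the same radii.

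\section{{\bf A non-convergent configuration of period 6}}\label{sect:example}

The configuration has $40$ agents, in three pairs of clusters placed symmetrically about the origin as in Table \ref{tab:one}.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
Cluster & Weight & Radius & Initial opinion \\ \hline\hline
$C^{\pm}$ & $17$ & $51$ & $\pm19$ \\ \hline
$V^{\pm}$ & $2$ & $33.5$ and $34.5$ & $\pm52$ \\ \hline
$R^{\pm}$ & $1$ & $630$ & $\pm630$ \\ \hline
\end{tabular}
\end{center}
\caption{Each row describes two clusters of the given weight. Each of $V^+$ and $V^-$ has one agent of radius $33.5$ and one of radius $34.5$.}
\label{tab:one}
\end{table}

\begin{theorem}\label{thm:main}
Let $\bm{x}(t)$ be the SBI trajectory which starts from Table \ref{tab:one}. Then:
\par (a) the agents $R^+$ and $R^-$ never move,
\par (b) $\bm{x}(t)$ converges to a periodic orbit of period $6$, and so has no limit as $t\to\infty$,
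\par (c) statement (b) remains true after any sufficiently small change in the $40$ initial opinions and the $40$ radii.
\end{theorem}

The dynamics preserve the symmetry, so it is enough to follow the clusters on the positive side. Write the opinions of $C^+$ and $V^+$ as
\[
18+c(t)\qquad\text{and}\qquad 52+v(t),
\]
so that $c(0)=1$ and $v(0)=0$. Let $k(t)\in\{0,1,2\}$ be the number of agents of $V^+$ heard by $C^+$ at time $t$. We omit the argument of $c$, $v$ and $k$ when it is $t$.

\begin{lemma}\label{lem:update}
At every time $t$, the agents $R^\pm$ are at $\pm630$, we have $0\leq c,v\leq2$, and
\begin{equation}\label{eq:update}
c(t+1)=\frac{k(34+v)}{35+k},\qquad v(t+1)=\frac{17c+2v}{20}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first two assertions hold at time $t$, as they do at time $0$. Then $R^+$ is heard by exactly those agents whose opinions are positive. Apart from $R^\pm$, all agents lie in $[-54,54]$ and have radius at most $51$. So $R^+$ and $R^-$ hear only themselves, and stay put. Moreover, $C^+$ is within $40$ of both $C^-$ and $V^+$, whereas $V^\pm$ is at least $70$ away from everyone on the other side of the origin. Hence
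\begin{itemize}
\item $C^+$ hears exactly $C^+$, $C^-$, $R^+$ and $k$ agents of $V^+$,
\item $V^+$ hears exactly $C^+$, $V^+$ and $R^+$.
\end{itemize}
The opinions of $C^+$ and $C^-$ cancel, so (\ref{eq:dyn}) reads
\[
18+c(t+1)=\frac{630+k(52+v)}{35+k},\qquad 52+v(t+1)=\frac{17(18+c)+2(52+v)+630}{20}.
\]
This is (\ref{eq:update}), which in turn shows that $c(t+1)$ and $v(t+1)$ lie in $[0,2]$.
\end{proof}

\begin{lemma}\label{lem:rec}
Put $k(-1)=1$. Then $k(0)=2$, and (\ref{eq:rec}) holds for all $t\geq0$.
\end{lemma}

\begin{proof}
The distance from $C^+$ to $V^+$ is $34-(c-v)$, and the radii in $V^+$ are $34\pm\frac12$. Thus $k$ counts how many of the two inequalities
\begin{equation}\label{eq:tests}
c-v\geq-\tfrac12,\qquad c-v\geq\tfrac12
\end{equation}
are true. In particular $k(0)=2$. By Lemma \ref{lem:update},
\begin{equation}\label{eq:errors}
k(t)-c(t+1)=\frac{k(1+k-v)}{35+k}\in\Bigl[0,\frac16\Bigr],\qquad |c(t)-v(t+1)|=\frac{|3c-2v|}{20}\leq\frac3{10}.
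\end{equation}
Also $k(-1)-c(0)=0$. So for every $t\geq0$, the difference $c(t+1)-c(t)$ is within $\frac16$ of the integer $d=k(t)-k(t-1)$, and therefore
\begin{equation}\label{eq:key}
\bigl|c(t+1)-v(t+1)-d\bigr|\leq\frac16+\frac3{10}=\frac12-\frac1{30}.
\end{equation}
At time $t+1$, then, both inequalities in (\ref{eq:tests}) hold if $d>0$, one holds if $d=0$, and neither holds if $d<0$.
\end{proof}

By Lemma \ref{lem:rec}, the sequence $k(-1),k(0),k(1),\dots$ repeats the block
\[
1,\ 2,\ 2,\ 1,\ 0,\ 0
\]
forever. Since $c(t+1)$ is within $\frac16$ of $k(t)$, \emph{the opinions do not converge}. The remaining assertions of the theorem come from a routine fact about averaging. Its perturbation argument is the one used in \cite[Remark 1]{ET2}.

\begin{lemma}\label{lem:periodic}
Suppose that an SBI trajectory $\bm{x}(t)$ has the following properties:
\par (i) the sequence $(\mathcal{N}_1(t),\dots,\mathcal{N}_n(t))$ has period $T$,
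\par (ii) there are clusters, called anchors, each of which only ever hears its own members, and at all times every agent hears a member of some anchor,
\par (iii) for some $\delta>0$, we have $\bigl||x_i(t)-x_j(t)|-r_j\bigr|\geq\delta$ for all $i$, $j$ and $t$.

\noindent Then $\bm{x}(t)$ converges to a periodic orbit of period $T$. This remains true if each initial opinion and each radius is changed by at most $\delta/4$.
\end{lemma}

\begin{proof}
Let $\bm{z}(t)=\bm{x}(t+T)-\bm{x}(t)$. By (i), $z_i(t+1)$ is the average of the $z_j(t)$ with $j\in\mathcal{N}_i(t)$. One of these is zero by (ii), since anchors do not move. Hence $\|\bm{z}(t+1)\|_\infty\leq(1-\frac1n)\|\bm{z}(t)\|_\infty$. It follows that $\bm{x}^*(t)=\lim_{m\to\infty}\bm{x}(t+mT)$ exists and that $\|\bm{x}(t)-\bm{x}^*(t)\|_\infty\to0$. By (i) and (iii), $\bm{x}^*(t)$ has the same neighborhoods as $\bm{x}(t)$. So it is an SBI trajectory, and its period is exactly $T$.

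Now perturb the data. If at time $t$ every opinion is within $\delta/4$ of its unperturbed value, then each $|x_i(t)-x_j(t)|-r_j$ has changed by at most $3\delta/4$. The neighborhoods are then unchanged, and averaging gives the same bound $\delta/4$ at time $t+1$. By induction, the perturbed trajectory satisfies (i), and (iii) with $\delta/4$ in place of $\delta$. The members of each anchor share one opinion from time $1$ onwards, so (ii) holds from then on, and the first part applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is contained in Lemma \ref{lem:update}. For (b) and (c) we apply Lemma \ref{lem:periodic}, with anchors $R^\pm$. The neighborhoods vary only through $k(t)$, so they have period $6$. We can take $\delta=\frac1{30}$. For the comparisons (\ref{eq:tests}) this follows from (\ref{eq:key}) and $c(0)-v(0)=1$, and all the other comparisons in the proof of Lemma \ref{lem:update} hold with more than $1$ to spare.
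\end{proof}

\begin{remark}\label{rem:all}
The same proof gives Theorem \ref{thm:main}, for a different configuration of six clusters, with any period $T\geq5$ in place of $6$.

Let $q\geq1$ and let $\varphi:\mathbb{Z}\to\{0,\dots,q\}$ be nondecreasing and take the values $0$ and $q$. For $1\leq j\leq q$, let $d_j$ be the least $d$ with $\varphi(d)\geq j$. Let $p$ be a large integer. Give $C^\pm$ weight $p$, radius $3p$ and opinion $\pm(p+1+c)$. Let $V^\pm$ consist of $q$ agents at $\pm(3p+1+v)$, with radii $2p-d_j+\frac12$. Let $R^\pm$ be a single agent at $\pm(p+1)(2p+1)$, with radius $(p+1)(2p+1)$. Start from $c=1$, $v=0$, and put $k(-1)=1$. Table \ref{tab:one} is the case $p=17$, $\varphi=1+\sgn$.

For large $p$ the neighborhoods are as listed in the proof of Lemma \ref{lem:update}, and that induction gives $0\leq c,v\leq q$ and
\[
c(t+1)=\frac{k(2p+v)}{2p+1+k}=k+O(1/p),\qquad v(t+1)=\frac{pc+qv}{p+q+1}=c+O(1/p),
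\]
where the implied constants depend only on $q$. So, if $p$ is large enough, $c(t+1)-v(t+1)$ is always within $\frac14$ of $k(t)-k(t-1)$. The $j$th agent of $V^+$ is heard by $C^+$ if and only if $c-v\geq d_j-\frac12$. Hence $k(0)=\varphi(1)$ and
\begin{equation}\label{eq:general}
k(t+1)=\varphi\bigl(k(t)-k(t-1)\bigr).
\end{equation}
Now let $m=T-3$, $a_i=i(i+1)/2$ and $q=a_m$. Take $\varphi(d)=0$ for $d\leq-2$, $\varphi(-1)=1$, and $\varphi(d)=a_{\min(d+1,m)}$ for $d\geq0$. Then $k(-1),k(0),\dots$ repeats the block $a_1,a_2,\dots,a_m,a_m,1,0$, which has length $T$ and contains a single zero. Lemma \ref{lem:periodic} applies with $\delta=\frac14$.
\end{remark}

\section{{\bf The configuration of period 55}}\label{sect:55}

We now recover the theorem of \cite{HOW2} for its original data. The value $55$ depends on those data, so some arithmetic remains, and we follow the same sequence of neighborhoods as \cite{HOW2}. However, a closed formula takes the place of their numerical table, and Lemma \ref{lem:periodic} makes it unnecessary to find the slope or the fixed point of a return map.

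Table \ref{tab:two} shows their configuration, translated by $8.1$. We call it $\bm{y}_\sigma$. Their parameter $s\in[-38.5,-38.1]$ corresponds to $\sigma=s+291.6\in J=[253.1,\,253.5]$. In this section, $c(t)$ and $v(t)$ denote the opinions of $C$ and $V$ themselves.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
Group & Weight & Radius & Initial opinion \\ \hline\hline
$L$ & $1$ & $9$ & $0$ \\ \hline
$C$ & $32$ & $5.3$ & $\sigma/37$ \\ \hline
$V$ & $4$ & $3$ & $(\sigma+180)/46$ \\ \hline
$R_1$ & $6$ & $7.2$ & $18$ \\ \hline
$R_2$ & $10$ & $9$ & $18$ \\ \hline
\end{tabular}
\end{center}
\caption{The configuration $\bm{y}_\sigma$ of Hegarty, Ognissanti and Wedin.}
\label{tab:two}
\end{table}

\begin{theorem}[{\cite[Theorem 2.1]{HOW2}}]\label{thm:55}
Let $\bm{x}(t)$ be the SBI trajectory which starts from $\bm{y}_\sigma$, where $\sigma\in J$. Then:
\par (a) $L$, $R_1$ and $R_2$ are stationary,
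\par (b) $\bm{x}(t)$ converges to a periodic orbit of period $55$, and so has no limit as $t\to\infty$.
\end{theorem}

\begin{proof}
As long as
\begin{equation}\label{eq:region}
6<c<9<v<12\qquad\text{and}\qquad v-c<5,
\end{equation}
each of $L$ and $R_1\cup R_2$ hears only itself. Besides itself, $C$ hears $L$, and also $V$ when $v-c\leq3$. Besides itself, $V$ hears $C$ and $R_2$, and also $R_1$ when $v\geq10.8$. Nothing else is heard. Thus, with $S=32c+4v$,
\begin{equation}\label{eq:rule55}
c(t+1)=\begin{cases}S/37,& v-c\leq3,\\ 32c/33,& v-c>3,\end{cases}
\qquad
v(t+1)=\begin{cases}(S+180)/46,& v<10.8,\\ (S+288)/52,& v\geq10.8.\end{cases}
\end{equation}

\emph{Ascent.} For $253.1\leq\tau\leq318$, the configuration $\bm{y}_\tau$ satisfies (\ref{eq:region}) and $v-c<3$, and it has
\[
S=\sigma^*-\lambda(\sigma^*-\tau),\qquad\text{where }\lambda=\tfrac{810}{851},\quad\sigma^*=\tfrac{13320}{41}.
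\]
It has $v<10.8$ exactly when $\tau<316.8$, and it is then followed by $\bm{y}_S$. The sequence $\sigma_t=\sigma^*-\lambda^t(\sigma^*-\sigma)$ is increasing, and $0.1138<\lambda^{44}<0.1139$ gives
\[
\sigma_{44}\in(316.70,\,316.76),\qquad\sigma_{45}\in(317.09,\,317.16),\qquad\sigma_{46}\in(317.46,\,317.54).
\]
So $\bm{x}(t)=\bm{y}_{\sigma_t}$ for $t\leq45$, and $v(44)<10.8<v(45)$. Hence
\[
c(46)=\sigma_{46}/37\in(8.58,\,8.583),\qquad v(46)=(\sigma_{46}+288)/52\in(11.64,\,11.65).
\]

\emph{Descent.} Write $v=6+\alpha c+e$, where $\alpha=\frac{264}{383}$. Then $-0.28<e(46)<0$. When $v-c>3$ and $v>10.8$, the rule (\ref{eq:rule55}) becomes
\begin{equation}\label{eq:diagonal}
(c,e)\longmapsto\bigl(\tfrac{32}{33}c,\ \tfrac1{13}e\bigr).
\end{equation}
Apply this map seven times, starting at $t=46$. Since $0.8314<(32/33)^6<0.8315$, we get
\[
c(52)\in(7.133,\,7.137),\qquad c(53)\in(6.916,\,6.921),\qquad v(53)\in(10.76,\,10.78).
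\]
For $46\leq t\leq53$ we have $6.9<c<8.583$ and $-0.28<e<0$, which imply (\ref{eq:region}) and $v-c>3$. For $47\leq t\leq52$ we have $v>6+7.133\alpha-0.28/13>10.8$. So (\ref{eq:diagonal}) was the correct rule at all seven steps.

\emph{Return.} At $t=53$ we have $v-c>3$ and $v<10.8$, so $c(54)\in(6.706,\,6.712)$ and $v(54)\in(9.65,\,9.67)$. These values satisfy (\ref{eq:region}), $v-c<3$ and $v<10.8$. Hence $\bm{x}(55)=\bm{y}_S$ with $S=32c(54)+4v(54)\in J$.

The argument can now be repeated indefinitely, which proves (a). The neighborhoods have period $55$, since $C$ fails to hear $V$ exactly when $t\equiv46,\dots,53\pmod{55}$, and $V$ hears $R_1$ exactly when $t\equiv45,\dots,52\pmod{55}$. For $0\leq t\leq54$, every comparison of a distance with a radius was strict, and $\bm{x}(t)$ is an affine function of $\sigma$ on the compact interval $J$. So one $\delta>0$ serves for all $\sigma\in J$ and all these $t$, and hence for all $t$. Lemma \ref{lem:periodic}, with anchors $L$ and $R_1\cup R_2$, gives (b), together with its stability under small perturbations.
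\end{proof}

\section{{\bf Future work}}\label{sect:future}

The construction leaves the following questions about the scalar SBI model unanswered.

\medskip
\noindent (1) How few agents suffice for non-convergence? The weight $17$ in Table \ref{tab:one} was chosen to make the estimate (\ref{eq:key}) easy, and we have not tried to minimize it.

\medskip
\noindent (2) What is the least period of a non-constant periodic orbit? By Remark \ref{rem:all} it is at most $5$. For SBC it is $3$ \cite{ET1,ET2}.

\medskip
\noindent (3) Is every trajectory asymptotically periodic? This is essentially Question (3) of \cite{HOW2}. The recurrence (\ref{eq:general}) has finitely many states, so a counterexample would require a further idea.

\section{{\bf AI statement}}\label{sect:AI}

The construction in Section \ref{sect:example}, the proofs and the text were produced by Claude, an AI system. No computer search or simulation was run.

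\end{document}
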